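# Perfectly meager sets and universally null sets: a short proof by open maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszyński and Shelah proved that, consistently, every perfectly meager set has size at most $\aleph_1$ and every set of reals of size at most $\aleph_1$ is universally null. We give a short self-contained proof using a product instead of an iteration. It also allows the continuum to be arbitrarily large.

## 1. Introduction

A set $X\subseteq\mathbb R$ is *perfectly meager* ($X\in\mathbf{PM}$) if $X\cap P$ is meager in $P$ for every perfect set $P$. It is *universally null* ($X\in\mathbf{UN}$) if every Borel isomorphic image of $X$ has Lebesgue measure zero.

### Previous results

Bartoszyński and Shelah [2] proved the consistency of
$$\mathbf{PM}\subseteq[\mathbb R]^{\le\aleph_1}\subseteq\mathbf{UN}.\tag{$*$}$$
Their model has $2^{\aleph_0}=\aleph_2$, and theirs is the only earlier proof of $(*)$ that I know.

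The first inclusion also holds in the iterated Sacks model (Miller [8]; see [4] for an axiomatic treatment). It holds in the Miller model by Haberl, Szewczak and Zdomskyy [6], using Bartoszyński [1]. Both models contain non-null sets of size $\aleph_1$, so neither satisfies $(*)$. The Cohen model satisfies the second inclusion but not the first (see [6]).

### What is new

**Theorem.** *Assume CH, let $\kappa\ge\aleph_2$ be a cardinal, and let $\mathbb P$ be the countable support product of $\kappa$ copies of Miller's infinitely equal forcing. Then $\mathbb P$ preserves cardinals and forces:*

* **(a)** *every set of reals of size less than $\kappa$ is universally null;*
* **(b)** *every perfectly meager set has size at most $\aleph_1$.*

*In particular, $\mathbb P$ forces $(*)$. If $\kappa^{\aleph_0}=\kappa$, it also forces $2^{\aleph_0}=\kappa$.*

Infinitely equal forcing comes from [7]. The product, its basic properties and (a) are known (see [5] and [3, §3]), and we reprove what we need. The new part is (b) for this model, and its proof.

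The proof in [2] represents a new real as a continuous **one-to-one** image of generic reals. For this it iterates a tree forcing that adds a minimal real. It then needs compact representations of conditions in the iteration, a constant-or-injective theorem for iterations, a transfinite induction using the Kuratowski–Ulam theorem and Borel selection, and a preservation theorem for meager sets.

Our observation is that a map which is **open onto its image** suffices, since such maps pull nowhere dense sets back to nowhere dense sets. Openness can be arranged by one elementary fusion (Lemma 1), and none of the tools just listed is needed.

We keep the general plan of [2], which goes back to [8]: read a real continuously, pull back a meager set, and avoid it. The closure argument in §4 resembles the reflection lemma in [2, §2]. The separation step in Lemma 1 is adapted from the usual minimality arguments for Sacks and Silver forcing.

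### Conventions

It suffices to work in $2^\omega$. Indeed, for an integer $k$, binary expansion $\pi:2^\omega\to[k,k+1]$ is a measure-preserving homeomorphism once countable sets are removed from both sides. It also maps perfect sets onto perfect sets. Hence $\pi^{-1}$ takes perfectly meager sets to perfectly meager sets, and $\pi$ takes null sets to null sets.

Closed sets and continuous maps are reinterpreted in forcing extensions through their codes. All our spaces are compact and metrizable, so images, preimages, disjointness and nowhere density of closed sets are absolute. Otherwise we use only textbook facts, such as the $\Delta$-system lemma, nice names, the product lemma and the Cantor–Bendixson theorem.

## 2. The forcing

A *filling* of a set $F\subseteq\kappa\times\omega$ is a function assigning to each $(\alpha,n)\in F$ a binary string of length $n$. A finite set has only finitely many fillings. The *holes* of a filling are the elements of $\kappa\times\omega$ outside its domain.

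A condition $p\in\mathbb P$ is a filling of a countable set that has infinitely many holes in each column $\{\alpha\}\times\omega$. We use the following notation.

* $q\le p$ ($q$ is stronger) means $q\supseteq p$.
* $q\le_F p$ means $q\le p$ and $\operatorname{dom}q\cap F=\emptyset$.
* $\operatorname{supp}p$ is the set of $\alpha$ whose column meets $\operatorname{dom}p$.
* $[p]$ is the compact space of all fillings of $\operatorname{supp}p\times\omega$ that extend $p$, with the product topology.
* For $A\subseteq\kappa$, we put $p|A=p\restriction(A\times\omega)$ and $\mathbb P_A=\{p|A:p\in\mathbb P\}$.

Thus $\mathbb P\cong\mathbb P_A\times\mathbb P_{\kappa\setminus A}$. If $G$ is generic, then $g=\bigcup G$ is a filling of $\kappa\times\omega$. Write $G_A=G\cap\mathbb P_A$.

**Deciding.** Let $F$ be a finite set of holes of $p$, and let $\dot a$ name an element of $V$. Then there is $r\le_F p$ such that $r\cup\sigma$ decides $\dot a$ for every filling $\sigma$ of $F$. To see this, start with $r=p$ and treat the finitely many $\sigma$ in turn: extend $r\cup\sigma$ to decide $\dot a$, then erase the values on $F$ to obtain the next $r$.

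**Fusion.** A *fusion* is a sequence $p_0,p_1,\dots$ with $p_{n+1}\le_{F_n}p_n$, where the finite sets $F_n$ are given by the following bookkeeping. Enumerate each $\operatorname{supp}p_m$ when $p_m$ is chosen. Let $F_n$ consist of the first $n$ holes of $p_n$ in each column whose index is among the first $n$ elements of one of $\operatorname{supp}p_0,\dots,\operatorname{supp}p_n$.

The sets $F_n$ increase and are never filled. Put $q=\bigcup_n p_n$. For each $\alpha\in\operatorname{supp}q$ and all large $n$, the part of $F_n$ in column $\alpha$ consists of the first $n$ holes of $q$ there. So $q$ is a condition, and $\bigcup_nF_n$ is exactly the set of holes of $q$ in $\operatorname{supp}q\times\omega$.

**Cardinals are preserved.** Given $p_0$ and a name $\dot h$ for a function from $\omega$ to the ordinals, build a fusion in which $p_{n+1}\cup\sigma$ decides $\dot h(n)$ for every filling $\sigma$ of $F_n$. Its union forces the range of $\dot h$ into a countable set of $V$. So $\aleph_1$ is preserved.

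By CH and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, with $p|R=q|R$ for $R=\operatorname{supp}p\cap\operatorname{supp}q$. Their union is a condition. So $\mathbb P$ is $\aleph_2$-cc and preserves all cardinals. Passing to nice names, we also get:

> (N) Every name for a real is equivalent to a $\mathbb P_A$-name for some $A$ with $|A|\le\aleph_1$.

**Proof of (a).** Let $Y\subseteq2^\omega$ have size less than $\kappa$ in $V[G]$. By (N), $Y\subseteq V[G_A]$ for some $A\in V$ with $|A|<\kappa$. Fix $\alpha\in\kappa\setminus A$. For $y\in Y$ and $m\in\omega$, the set
$$\{r\in\mathbb P_{\kappa\setminus A}: r(\alpha,n)=y\restriction n\text{ for some }n\ge m\}$$
is dense and belongs to $V[G_A]$. By the product lemma,
$$Y\subseteq\{y: y\restriction n=g(\alpha,n)\text{ for infinitely many }n\},$$
and this set is null because $\sum_n2^{-n}<\infty$. Thus all sets of reals of size less than $\kappa$ are null. Borel isomorphisms preserve cardinality, so these sets are universally null. ∎

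## 3. Two lemmas

The first lemma says that every real is read by a map that is open onto its image, even after some columns are fixed.

**Lemma 1.** *Let $p\in\mathbb P$ and let $\dot x$ name an element of $2^\omega$. There are $q\le p$, with support $B$, and a continuous $f:[q]\to2^\omega$ such that:*

1. *$q\Vdash\dot x=f(\dot g|B)$;*
2. *for every $A\subseteq\kappa$, in $V$ and in every forcing extension, and for every $u\in[q|A]$, the map*
$$f_u:[q|(B\setminus A)]\to2^\omega,\qquad f_u(v)=f(u\cup v),$$
*is open onto its image.*

*Proof.* Let $\sigma,\tau$ be fillings of the same finite set of holes of $r$. Say that $r$ *separates* $\sigma,\tau$ if $r\cup\sigma\Vdash s\subseteq\dot x$ and $r\cup\tau\Vdash t\subseteq\dot x$ for some incompatible strings $s,t$.

Build a fusion from $p_0=p$. At step $n$, first take $r\le_{F_n}p_n$ such that $r\cup\sigma$ decides $\dot x\restriction n$ for every filling $\sigma$ of $F_n$. Then treat the pairs $\sigma,\tau$ of fillings of $F_n$ in turn: if some $r'\le_{F_n}r$ separates the pair, replace $r$ by $r'$. Let $p_{n+1}$ be the result.

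Let $q=\bigcup_np_n$. By construction, for all fillings $\sigma,\tau$ of $F_n$:

> (S) If some $r\le_{F_n}q$ separates $\sigma,\tau$, then $q$ already does.

For $z\in[q]$, let $f(z)\restriction n$ be the value that $q\cup(z\restriction F_n)$ forces on $\dot x\restriction n$. This defines a continuous map satisfying (1).

For (2), fix $A$ and $u$, and put $K=[q|(B\setminus A)]$. For each filling $\sigma$ of $F_n$ with $\sigma|A\subseteq u$, let
$$U_\sigma=\{v\in K:\sigma\subseteq u\cup v\}.$$
For fixed $n$ these sets form a finite clopen partition of $K$. As $n$ varies they form a base.

We claim that *for two such fillings $\sigma,\tau$ of $F_n$, the sets $f_u[U_\sigma]$ and $f_u[U_\tau]$ are disjoint or equal.*

If $q$ separates $\sigma,\tau$, they are disjoint. Suppose it does not. Given $v\in U_\sigma$, let $z=u\cup v$, and obtain $z'$ from $z$ by replacing $\sigma$ with $\tau$. Then $z'=u\cup v'$ for some $v'\in U_\tau$. If $f(z)\restriction m\ne f(z')\restriction m$ for some $m\ge n$, then
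$$q\cup\bigl(z\restriction(F_m\setminus F_n)\bigr)$$
separates $\sigma,\tau$. This condition is a finite extension of $q$, so it lies in $V$ even if $z$ does not, and it contradicts (S). Hence $f_u(v)=f_u(v')$. So $f_u[U_\sigma]\subseteq f_u[U_\tau]$, and symmetry gives the claim.

For fixed $n$, the distinct sets $f_u[U_\sigma]$ therefore partition $f_u[K]$ into finitely many compact pieces. Each piece is then open in $f_u[K]$. Since the $U_\sigma$ form a base, (2) follows. ∎

The second lemma says that the columns outside $A$ can avoid a meager set named by the columns in $A$.

**Lemma 2.** *Let $q\in\mathbb P$, $A\subseteq\kappa$, $C=\operatorname{supp}q\setminus A$ and $K=[q|C]$. Let $\dot E_n$, $n\in\omega$, be $\mathbb P_A$-names that $q|A$ forces to be closed nowhere dense subsets of $K$. Then some extension of $q$ forces $\dot g|C\notin\bigcup_n\dot E_n$.*

*Proof.* Let $\mathcal B$ be the set of conditions obtained from $q|C$ by filling finitely many holes in $C\times\omega$. The sets $[b]$, $b\in\mathcal B$, form a base of nonempty clopen sets for $K$. We build a fusion from $p_0=q$, using only conditions $r$ with $r|(\kappa\setminus A)\in\mathcal B$.

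At step $n$, start with $r=p_n$ and treat the fillings $\sigma$ of $F_n$ in turn. Since $\dot E_n$ is forced to be nowhere dense, there are $a\le(r\cup\sigma)|A$ in $\mathbb P_A$ and $b\le(r\cup\sigma)|C$ in $\mathcal B$ such that
$$a\Vdash[b]\cap\dot E_n=\emptyset.$$
Then $a\cup b\Vdash\dot g|C\notin\dot E_n$. Erase the values of $a\cup b$ on $F_n$ to obtain the next $r$.

Let $p_{n+1}$ be the final $r$. For every filling $\sigma$ of $F_n$, the condition $p_{n+1}\cup\sigma$ forces $\dot g|C\notin\dot E_n$. Hence so does $p_{n+1}$. The union of the fusion is as required. ∎

## 4. Perfectly meager sets are small

**Proof of (b).** Let $\dot X$ be forced to be a perfectly meager subset of $2^\omega$. We shall find $\aleph_1$ closed sets such that each point of $X$ is an isolated point of one of them. A closed set has only countably many isolated points, so this gives $|X|\le\aleph_1$.

*Step 1: the closed sets.* For any closed $P\subseteq2^\omega$, the points of $X\cap P$ that are not isolated in $P$ form a meager subset of $P$. Indeed, $X$ is meager in the perfect kernel of $P$, the rest of $P$ is countable, and non-isolated points are nowhere dense.

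Call a countable set $\dot T$ of pairs $(\check s,r)$, with $s\in2^{<\omega}$ and $r\in\mathbb P$, a *small name*. It determines a name $\dot P_{\dot T}$ for the closed set $\{y:\forall n\ y\restriction n\in\dot T\}$. For each small name, choose names $\dot N_{\dot T,n}$, $n\in\omega$, for which it is forced that:

> (W) Each $\dot N_{\dot T,n}$ is a closed nowhere dense subset of $\dot P_{\dot T}$, and every point of $(\dot X\cap\dot P_{\dot T})\setminus\bigcup_n\dot N_{\dot T,n}$ is isolated in $\dot P_{\dot T}$.

Closed sets are coded by reals. So by (N) we may assume that the names chosen for a given $\dot T$ involve at most $\aleph_1$ columns.

By CH, there are at most $\aleph_1$ small $\mathbb P_A$-names whenever $|A|\le\aleph_1$. Also, each small name involves only countably many columns. Closing off in $\omega_1$ steps, we therefore find $A\subseteq\kappa$ of size $\aleph_1$ such that:

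> If $\dot T$ is a small $\mathbb P_A$-name, then all the $\dot N_{\dot T,n}$ are $\mathbb P_A$-names.

Our closed sets are the $\dot P_{\dot T}$ for the $\aleph_1$ small $\mathbb P_A$-names $\dot T$.

*Step 2: each point of $X$ is isolated in one of them.* Suppose $p\Vdash\dot x\in\dot X$. Take $q$, $B$ and $f$ from Lemma 1, and put $C=B\setminus A$ and $K=[q|C]$.

Let $\dot T$ consist of all pairs $(\check s,\sigma|A)$ such that $\sigma$ fills finitely many holes of $q$ in $B\times\omega$ and $s\subseteq f(z)$ for all $z\in[q\cup\sigma]$. This is a small $\mathbb P_A$-name.

Work in $V[G_A]$ with $q|A\in G_A$, and let $u=g|(B\cap A)$. By continuity of $f$, the value of $\dot T$ is the set of finite initial segments of points of the compact set $f_u[K]$. Hence
$$P_{\dot T}=f_u[K].$$
By the choice of $A$, the sets $N_{\dot T,n}$ are coded in this model. Since $f_u:K\to P_{\dot T}$ is continuous and open, the sets
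$$E_n=f_u^{-1}[N_{\dot T,n}]$$
are closed and nowhere dense in $K$.

Back in $V$, Lemma 2 gives $r\le q$ forcing $\dot g|C\notin\bigcup_n\dot E_n$. Therefore
$$r\Vdash\ \dot x=f_{\dot u}(\dot g|C)\in\dot P_{\dot T}\setminus\bigcup_n\dot N_{\dot T,n}.$$
By (W), $r$ forces that $\dot x$ is isolated in $\dot P_{\dot T}$. As $p$ and $\dot x$ were arbitrary, (b) follows by density. ∎

**The size of the continuum.** By (a), $2^{\aleph_0}\ge\kappa$ in $V[G]$. By Lemma 1, every element of $2^\omega$ in $V[G]$ has the form $f(g|\operatorname{supp}q)$ for one of $(\kappa^{\aleph_0})^V$ pairs $(q,f)\in V$. So if $\kappa^{\aleph_0}=\kappa$ in $V$, then $2^{\aleph_0}=\kappa$ in $V[G]$. This completes the proof of the Theorem. ∎

**Remark.** The proof of (b) uses only that each $(\alpha,n)$ has finitely many possible values. So (b) also holds after forcing with a countable support product of Silver forcing over a model of CH.
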